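\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{rems}{Remarks}
\numberwithin{equation}{section}
\numberwithin{lem}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LP}{\Delta}
\newcommand{\gr}{\nabla}
\newcommand{\la}{\lambda}
\newcommand{\be}{\beta}
\newcommand{\om}{\omega}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\di}{div}

\begin{document}

\title{A short proof of quantitative unique continuation for \\ eigenfunctions of the magnetic Schr\"odinger operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

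\begin{abstract}
Let $u$ be a bounded, normalized solution of $-\LP u + W\cdot\gr u + Vu = \la u$ in $\R^n$, where $\la\in\C$, $|V(x)|\lesssim\jx^{-N}$ and $|W(x)|\lesssim\jx^{-P}$. A theorem of Davey bounds the $L^2$ norm of $u$ on every unit ball at distance $R$ from the origin from below by $\exp(-CR^{\be_0})$, up to logarithmic factors in the exponent, with $\be_0=\max\{2-2P,\frac{4-2N}{3},1\}$. We prove this theorem by applying one elementary Carleman estimate once. The weight is the sum of a logarithmic pole at the distant ball and a convex function centered at the origin. The argument also reduces the logarithmic factors to a single $\log R$, and it covers the borderline case $\min\{N,P\}=1/2$ with the factor $(\log R)^2$.

\medskip
\noindent\textbf{Mathematics Subject Classification}: 35J10, 35J15, 35B60
\end{abstract}

\maketitle

\section{Introduction}

A non-trivial solution of an elliptic equation cannot be arbitrarily small at infinity, and how small it can be depends on the lower order terms. For $\LP u+Vu=0$ with $V$ bounded and complex-valued, Meshkov \cite{M} showed that the fastest possible decay is $\exp(-c|x|^{4/3})$. Bourgain and Kenig \cite{BK} made this quantitative: a bounded solution with $u(0)=1$ has size at least $\exp(-CR^{4/3}\log R)$ on every unit ball at a large distance $R$ from the origin. When $V$ decays like $|x|^{-N}$ with $N<1/2$, the exponent in the qualitative theorem drops to $(4-2N)/3$; see \cite{CS} and \cite{EKPV}.

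The quantitative theorem for decaying potentials is due to Davey \cite{D}, who also allowed a magnetic term and a complex eigenvalue. The proof in \cite{D} starts from the estimate for bounded potentials and improves the exponent along a sequence of points whose number grows with $R$. Most of the work goes into controlling this recursion. Lin and Wang \cite{LW} gave a simpler bootstrapping argument, which permits variable leading coefficients and includes a borderline case left out of \cite{D}. Their logarithmic factor is larger, namely $(\log R)^{\gamma(R)}$ with $\gamma(R)=C(\log R)(\log\log\log R)/(\log\log R)^2$. For bounded potentials and variable coefficients, frequency functions were combined with iteration in \cite{D3} and \cite{DJ}. For $\la<0$ and $N,P>1$, a more precise bound under a different normalization appears in \cite{D2}.

In this paper we prove Davey's theorem directly, with no iteration, chain of balls or three-ball inequality. The only outside input is interior regularity for the Laplacian.

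Write $\jx=\sqrt{1+|x|^2}$. Let $\la\in\C$, and let $u\in H^1_{\mathrm{loc}}(\R^n)$ be a weak solution of
\begin{equation}\label{epde}
-\LP u+W\cdot\gr u+Vu=\la u\quad\text{in }\R^n.
\end{equation}
The potentials are measurable and complex-valued, and for some $N,P,A_1,A_2\ge0$ they obey
\begin{equation}\label{VW}
|V(x)|\le A_1\jx^{-N},\qquad |W(x)|\le A_2\jx^{-P}.
\end{equation}
Such a solution is of class $C^1$ (Lemma \ref{reg}). We suppose that
\begin{equation}\label{uBd}
\norm{u}_\infty\le C_0,\qquad |u(0)|\ge1,
\end{equation}
and we put
\[
\be_c=\max\Big\{2-2P,\frac{4-2N}{3}\Big\},\qquad \be_0=\max\{\be_c,1\},\qquad
\mathbf{M}(R)=\inf_{|x_0|=R}\norm{u}_{L^2(B_1(x_0))}.
\]

\begin{thm}\label{MEst}
Under the hypotheses \eqref{epde}--\eqref{uBd}, there are constants $C=C(n,N,P,A_1,A_2)$ and $R_0=R_0(n,N,P,\la,A_1,A_2,C_0)$ for which the following bounds hold whenever $R\ge R_0$.
\begin{enumerate}[(a)]
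\item If $\be_c>1$, then $\mathbf{M}(R)\ge\exp\big(-CR^{\be_0}\log R\big)$.
\item If $\be_c<1$, then $\mathbf{M}(R)\ge\exp\big(-C(1+\sqrt{|\la|})\,R\log R\big)$.
\item If $\be_c=1$, then $\mathbf{M}(R)\ge\exp\big(-CR(\log R)^2\big)$.
\end{enumerate}
\end{thm}

\begin{rems}
Theorem 1 of \cite{D} states that, for $R\ge R_0$,
\[
\mathbf{M}(R)\ge\tilde C_5\exp\big(-C_7R^{\be_0}(\log R)^{C_6}\big)\ \text{ if }\be_c>1,\qquad
\mathbf{M}(R)\ge\tilde C_5\exp\big(-C_7R(\log R)^{C_6\log\log R}\big)\ \text{ if }\be_c<1,
\]
with constants $\tilde C_5(n)$, $C_6(n,N,P)$ and $C_7(n,N,P,A_1,A_2)$, and with $R_0$ depending on the same quantities as ours. Both bounds follow from Theorem \ref{MEst} with $\tilde C_5=C_6=1$ and $C_7=C$. For the second, enlarge $R_0$ so that $1+\sqrt{|\la|}\le\log R$ and $\log\log R\ge2$. Thus, as in \cite{D}, the eigenvalue affects only $R_0$. Part (c) is the case omitted in \cite{D}. For examples concerning the optimality of $\be_0$, see \cite[Theorem 2]{D}.
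\end{rems}

The proof rests on two propositions. The first says that the weight $|x-x_0|^{-\tau}$ may be multiplied by $e^g$, with $g$ convex, and that the resulting Carleman estimate gains the Hessian of $g$ pointwise.

\begin{prop}\label{CT}
There is a constant $\kappa=\kappa(n)\ge20$ with the following property. Let $\la\in\C$, $x_0\in\R^n$, $R\ge1$ and $L\ge\max\{1,\sqrt{|\la|}\}$. Put $r=|x-x_0|$ and $\Omega=\{\frac14<r<3R\}$. Let $g$ and $\mu$ be smooth real functions on $\Omega$ such that
\begin{equation}\label{gCond}
|\gr g|\le L,\qquad D^2g\ge\mu I,\qquad \mu\ge\frac{L}{10R},\qquad |\LP^2g|\le\mu L^2.
\end{equation}
Set $\tau=\kappa LR$ and $\phi=g-\tau\log r$. Then every $f\in H^2(\Omega)$ with compact support in $\Omega$ satisfies
\begin{equation}\label{Car}
\int\mu e^{2\phi}\big(|\gr f|^2+L^2|f|^2\big)\le2\int e^{2\phi}|\LP f+\la f|^2.
\end{equation}
\end{prop}

The second supplies a function $g$ whose Hessian dominates the potentials.

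\begin{prop}\label{weight}
Assume \eqref{VW} and let $\be=\max\{\be_c,0\}$. There is a constant $K=K(n,A_1,A_2)\ge1$ such that, for every $R\ge1$ and
\begin{equation}\label{LDef}
L=2K\Big(1+\int_1^{5R}t^{\be-2}\,dt\Big)+\sqrt{|\la|},
\end{equation}
there are smooth real functions $g$ and $\mu$ on $B_{4R}(0)$ which satisfy \eqref{gCond} and
\begin{equation}\label{dom}
0\le g\le4LR,\qquad 12|W|^2\le\mu,\qquad 12|V|^2\le\mu L^2.
\end{equation}
\end{prop}

Here is the idea, in the case $\be_c>1$. Any argument that goes from $0$ to $x_0$ in one step must work on a region containing the origin, where the potentials are not small. A standard weight centered at $x_0$ sees only their suprema, and this is why \cite{D} and \cite{LW} advance in stages. We instead add a term $g\approx\jx^{\be}$, which is most convex where the potentials are largest. Its Hessian has size $\jx^{\be-2}$, and its gradient is at most $L\approx R^{\be-1}$. So \eqref{Car} absorbs $W$ when $\be-2\ge-2P$, and it absorbs $V$ when $3\be-4\ge-2N$. These two conditions say exactly that $\be\ge\be_c$. The pole has to dominate $g$, which requires $\tau\approx LR\approx R^\be$, and the resulting lower bound is $R^{-2\tau}$.

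The ingredients have well-known sources. Placing a pole at $x_0$ and comparing the weight on three regions is the scheme of \cite{BK}. Convex weights $|x|^\be$ are the usual tool for the qualitative theorems, as in \cite{M}. The commutator method is classical \cite{H}, and moving a zeroth order term between the two parts of the conjugated operator is a familiar device, see \cite{FI}. The function $\log|x-x_0|$ is a limiting Carleman weight in the sense of \cite{KSU}, where such weights are convexified. Convexity was fitted to the size of the coefficients by Koch and Tataru \cite{KT}, and in two dimensions Guillarmou, Salo and Tzou \cite{GST} added a power of $|x|$ to a harmonic weight for a scattering problem. What we add is the combination of a pole at $x_0$ with a convex term centered at the origin, which makes the iteration unnecessary.

Propositions \ref{CT} and \ref{weight} are proved in Sections \ref{carEst} and \ref{weightSec}, and Theorem \ref{MEst} is deduced from them in Section \ref{MEstProof}. Appendix \ref{AppA} records the standard interior estimate that we need.

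\section{A Carleman estimate for $\LP+\la$}\label{carEst}

We write $(\cdot,\cdot)$ and $\norm{\cdot}$ for the inner product and norm of $L^2(\Omega;\C)$. For a real symmetric matrix $Q$ and $\xi\in\C^n$, let $Q[\xi]=\sum_{j,k}Q_{jk}\xi_j\overline{\xi_k}$.

\begin{proof}[Proof of Proposition \ref{CT}]
By density we may take $f\in C_0^\infty(\Omega)$. With $v=e^\phi f$ we have $e^\phi(\LP+\la)f=\cS v+\cA v$, where
\[
\cS=\LP+|\gr\phi|^2+\re\la,\qquad \cA=-2\gr\phi\cdot\gr-\LP\phi+i\im\la.
\]
The operator $\cS$ is symmetric, $\cA$ is antisymmetric, and
\[
[\cS,\cA]v=-4\di(D^2\phi\,\gr v)+\big(4D^2\phi[\gr\phi]-\LP^2\phi\big)v.
\]
Let $b=\tau/r^2$. Integration by parts gives
\begin{align*}
2\re(\cS v,\cA v)&=([\cS,\cA]v,v)=\int4D^2\phi[\gr v]+\big(4D^2\phi[\gr\phi]-\LP^2\phi\big)|v|^2,\\
-\re(\cS v,bv)&=\int b|\gr v|^2-\big(b|\gr\phi|^2+b\re\la+\tfrac12\LP b\big)|v|^2,\\
\re(\cA v,bv)&=\int(\gr b\cdot\gr\phi)|v|^2.
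\end{align*}
Writing $\cS+\cA=(\cS+2b)+(\cA-2b)$ and keeping only the cross term, we obtain
\begin{align}
\norm{\cS v+\cA v}^2&\ge2\re(\cS v,\cA v)-4\re(\cS v,bv)+4\re(\cA v,bv)-8\norm{bv}^2\nonumber\\
&=\int4(D^2\phi+bI)[\gr v]+\big(4(D^2\phi-bI)[\gr\phi]-E\big)|v|^2,\label{cross}
\end{align}
where $E=\LP^2\phi+2\LP b+8b^2-4\gr b\cdot\gr\phi+4b\re\la$.

We now estimate the three terms in \eqref{cross}. With $\om=(x-x_0)/r$,
\[
\gr\phi=\gr g-\frac{\tau}{r}\,\om,\qquad D^2\phi=D^2g+b\,(2\om\otimes\om-I).
\]
Hence $D^2\phi+bI\ge\mu I$. Also $D^2\phi-bI=D^2g-2b(I-\om\otimes\om)$. The projection $I-\om\otimes\om$ annihilates $\om$, so it takes the same value on $\gr\phi$ as on $\gr g$, and
\[
(D^2\phi-bI)[\gr\phi]\ge\mu|\gr\phi|^2-2bL^2.
\]
Next, $\LP\phi=\LP g-(n-2)b$, $\gr b=-2b\om/r$ and $\LP b=2(4-n)b/r^2$. The terms in $b^2$ therefore cancel from $E$, leaving
\[
E=\LP^2g+b\Big(\frac{2(n-4)^2}{r^2}+\frac{8\,\om\cdot\gr g}{r}+4\re\la\Big)\le\mu L^2+\big(32(n-4)^2+36\big)bL^2.
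\]
Here we used $r>\frac14$, $L\ge1$ and $|\la|\le L^2$. With $c_n=32(n-4)^2+44$, inequality \eqref{cross} now yields
\begin{equation}\label{almost}
\norm{\cS v+\cA v}^2\ge\int4\mu|\gr v|^2+\big(4\mu|\gr\phi|^2-\mu L^2-c_nbL^2\big)|v|^2.
\end{equation}

Take $\kappa=40c_n$. Since $r<3R$, we have $\tau/(2r)\ge\kappa L/6\ge L$. Consequently
\[
|\gr\phi|\ge\frac{\tau}{r}-L\ge\frac{\tau}{2r}\ge L
\qquad\text{and}\qquad
\mu|\gr\phi|^2\ge\frac{L}{10R}\cdot\frac{\tau b}{4}=c_nbL^2.
\]
Each of the two negative terms in \eqref{almost} is thus at most $\mu|\gr\phi|^2$ in size, and
\[
\norm{\cS v+\cA v}^2\ge\int\mu\big(4|\gr v|^2+2|\gr\phi|^2|v|^2\big).
\]
Finally, $e^\phi\gr f=\gr v-v\gr\phi$, so $e^{2\phi}(|\gr f|^2+L^2|f|^2)\le2|\gr v|^2+3|\gr\phi|^2|v|^2$. This proves \eqref{Car}.
\end{proof}

\section{The convex weight and a proof of Proposition \ref{weight}}\label{weightSec}

\begin{proof}[Proof of Proposition \ref{weight}]
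Since $N,P\ge0$, we have $0\le\be\le2$. Define the increasing convex function $G$ on $[1,\infty)$ by
\[
G(1)=0,\qquad G'(s)=1+\int_1^st^{\be-2}\,dt.
\]
Because $s^{\be-2}\le t^{\be-2}\le1$ for $1\le t\le s$, we have $s^{\be-1}\le G'(s)\le s$.

From now on let $s=\jx$ and $h(x)=G(s)$. The vector $p=\gr s=x/s$ has length less than $1$, so $|\gr h|\le G'(s)$ and
\[
D^2h=G''(s)\,p\otimes p+\frac{G'(s)}{s}\,(I-p\otimes p)\ge s^{\be-2}I.
\]
A fourth derivative of $h$ is a finite sum of terms $G^{(k)}(s)\,\partial^{\alpha_1}s\cdots\partial^{\alpha_k}s$ with $1\le k\le4$ and $\sum|\alpha_j|=4$. Since $|G^{(k)}(s)|\le6s^{2-k}$ and $|\partial^\alpha s|\le C_\alpha s^{1-|\alpha|}$, it follows that $|\LP^2h|\le c_n's^{-2}$ for a dimensional constant $c_n'\ge1$.

Let $K=c_n'+12(A_1^2+A_2^2)$. By \eqref{LDef}, $L=2KG'(5R)+\sqrt{|\la|}\ge c_n'$. Set
\[
g=Kh+\frac{L|x|^2}{20R},\qquad \mu=Ks^{\be-2}+\frac{L}{10R}.
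\]
On $B_{4R}(0)$ we have $s\le5R$, and therefore
\[
|\gr g|\le KG'(5R)+\tfrac25L\le L,\qquad D^2g\ge\mu I,\qquad |\LP^2g|\le c_n'Ks^{-2}\le c_n'\mu\le\mu L^2.
\]
This gives \eqref{gCond}. As $g\ge0$ and $g(0)=0$, the gradient bound also gives $0\le g\le4LR$. Lastly, $\be\ge\be_c$ means that $-2P\le\be-2$ and $-2N\le3\be-4$. Since $s^{\be-1}\le G'(s)\le L$,
\[
12|W|^2\le Ks^{\be-2}\le\mu,\qquad 12|V|^2\le Ks^{\be-2}\,s^{2(\be-1)}\le\mu L^2.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{MEst}}\label{MEstProof}

In this section, $C'$ denotes a constant that depends only on $n$, $\la$, $A_1$, $A_2$ and $C_0$, and may change from line to line.

\begin{proof}[Proof of Theorem \ref{MEst}]
Let $|x_0|=R\ge22$. Take $L$, $g$, $\mu$ from Proposition \ref{weight}, and $r$, $\Omega$, $\tau$, $\phi$ from Proposition \ref{CT}. Note that $\Omega\subset B_{4R}(0)$. Since $\kappa\ge20$ and $L\ge1$, we have $\tau\ge20R$ and $0\le g\le\tau/5$.

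Choose $\chi\in C_0^\infty(\Omega)$ with $\chi=1$ for $\frac12\le r\le2R$ and $|\gr\chi|+|\LP\chi|\le C(n)$. By Lemma \ref{reg}, $f=\chi u$ belongs to $H^2(\Omega)$, and by \eqref{epde},
\[
\LP f+\la f=W\cdot\gr f+Vf+F,\qquad F=2\gr\chi\cdot\gr u+(\LP\chi-W\cdot\gr\chi)u.
\]
The right side of \eqref{Car} is then at most $6\int e^{2\phi}(|W|^2|\gr f|^2+|V|^2|f|^2+|F|^2)$. By \eqref{dom}, the terms with $W$ and $V$ contribute at most half of the left side. Absorbing them, we get
\begin{equation}\label{absorbed}
\int\mu L^2e^{2\phi}|f|^2\le12\int e^{2\phi}|F|^2.
\end{equation}

We compare the two sides on three regions, using Lemma \ref{reg} and \eqref{uBd} on each. The function $F$ vanishes outside the last two.
\begin{itemize}
\item On $B_1(0)$ we have $f=u$, $\mu L^2\ge1/(10R)$ and $e^\phi\ge(3R/2)^{-\tau}$. Moreover $1\le|u(0)|\le C'\norm{u}_{L^2(B_1(0))}$.
\item On $\{\frac14<r<\frac12\}$ we have $e^\phi\le e^{\tau/5}4^\tau$ and $|F|\le C'\norm{u}_{L^2(B_1(x_0))}$.
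\item On $\{2R<r<3R\}$ we have $e^\phi\le e^{\tau/5}(2R)^{-\tau}$ and $|F|\le C'$.
\end{itemize}
Insert these bounds into \eqref{absorbed}, take square roots, and multiply by $(3R/2)^\tau$. The result is
\[
1\le C'R^n\,e^{\tau/5}\Big[(6R)^\tau\norm{u}_{L^2(B_1(x_0))}+(3/4)^\tau\Big].
\]
Choose $R_0\ge22$ so that $2C'R^n\le e^R$ for all $R\ge R_0$. Since $\log(4/3)>1/4$, we have $e^{\tau/5}(3/4)^\tau\le e^{-\tau/20}\le e^{-R}$, so the last term contributes at most $1/2$. Hence
\[
1\le e^{R+\tau/5}(6R)^\tau\norm{u}_{L^2(B_1(x_0))}\le R^{2\tau}\norm{u}_{L^2(B_1(x_0))},
\]
because $R+\tau/5\le\tau$ and $6e\le R$. As $x_0$ was arbitrary,
\begin{equation}\label{final}
\mathbf{M}(R)\ge\exp(-2\kappa LR\log R)\qquad\text{for all }R\ge R_0.
\end{equation}

It remains to read off the size of $L$ from \eqref{LDef}. We have
\[
1+\int_1^{5R}t^{\be-2}\,dt\le
\begin{cases}
5R^{\be_0-1}/(\be_0-1)&\text{if }\be_c>1,\\
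1+1/(1-\be)&\text{if }\be_c<1,\\
1+\log(5R)&\text{if }\be_c=1.
\end{cases}
\]
In the second case \eqref{final} gives (b). In the first and third cases, enlarge $R_0$ so that $\sqrt{|\la|}\le R^{\be_0-1}$ and $\sqrt{|\la|}\le\log R$, respectively. Then \eqref{final} gives (a) and (c). In every case the constant $C$ depends only on $\kappa$, $K$ and $\be$, hence only on $n$, $N$, $P$, $A_1$ and $A_2$.
\end{proof}

\appendix
\section{}\label{AppA}

The following estimate is standard. We recall its derivation because the coefficients are complex.

\begin{lem}\label{reg}
Assume \eqref{epde} and \eqref{VW}. Then $u\in H^2_{\mathrm{loc}}(\R^n)\cap C^1(\R^n)$, and for every $z\in\R^n$,
\[
\sup_{B_{1/2}(z)}\big(|u|+|\gr u|\big)\le C(n,\la,A_1,A_2)\,\norm{u}_{L^2(B_1(z))}.
\]
\end{lem}

\begin{proof}
We use the interior estimate for the Laplacian \cite[Theorems 9.9 and 9.11]{GT}: if $B'\Subset B$ are concentric balls, $1<q<\infty$, $w\in W^{1,q}(B)$ and $\LP w\in L^q(B)$, then $w\in W^{2,q}(B')$ and
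\[
\norm{w}_{W^{2,q}(B')}\le C\big(\norm{\LP w}_{L^q(B)}+\norm{w}_{L^q(B)}\big),
\]
where $C$ depends on $n$, $q$ and the radii. It applies to the real and imaginary parts of $u$. Since $|\LP u|\le(A_1+|\la|)|u|+A_2|\gr u|$, it gives $\norm{u}_{W^{2,q}(B')}\le C\norm{u}_{W^{1,q}(B)}$. Testing \eqref{epde} with $\eta^2\bar u$, for a cutoff function $\eta$, gives Caccioppoli's inequality $\norm{u}_{W^{1,2}(B_{3/4}(z))}\le C\norm{u}_{L^2(B_1(z))}$. Start from $q=2$ and alternate the $W^{2,q}$ estimate with the Sobolev embedding on shrinking balls. After a number of steps depending only on $n$ we reach some $q>n$, for which $W^{2,q}$ embeds in $C^1$.
\end{proof}

\end{document}
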